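\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Double mean field equation on the critical line]{Existence, degree and non-existence for a double mean field equation on the whole critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a compact Riemann surface with boundary. We study
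\[
-\Delta_gu+\frac{4\pi}{|M|}=2\rho\frac{Ke^u}{\int_MKe^u}\ \text{ in }M,\qquad
\pa_\nu u=2\rho'\frac{he^{u/2}}{\int_{\pa M}he^{u/2}}\ \text{ on }\pa M
\]
for all real $\rho,\rho'$ with $\rho+\rho'=2\pi$. Li, Liu, Liu and Zhu found a sign condition which gives a minimizer when $0<\rho\le2\pi$ and $K,h>0$. We extend it to the optimal range $\rho\le4\pi$, with an interior condition at the endpoint, and to sign-changing weights. For positive weights we express the Leray--Schauder degree through a winding number along $\pa M$. This gives solutions also when the sign condition is reversed. Finally, we prove that the equation is solvable for all positive $K,h$ if and only if $M$ is not a disk, $\rho>4\pi$ and $\rho\notin4\pi\mathbb N$.
\end{abstract}
\maketitle

\section{Introduction}

On a closed surface, the problem of prescribing the Gauss curvature \cite{KW} leads to the mean field equation with parameter $8\pi$, whose functional is bounded below but not coercive. Ding--Jost--Li--Wang \cite{DJLW} gave a local condition under which it has a minimizer, and Sun--Zhu \cite{SZ} allowed the prescribed function to change sign. On the sphere, Chang--Gursky--Yang \cite{CGY} obtained solutions from a degree formula.

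Now let $(M,g)$ be a compact connected Riemann surface with smooth nonempty boundary. We write $\Pi$ for its Gauss curvature, $\kappa$ for the geodesic curvature of $\pa M$ (equal to $1$ for the unit disk) and $\nu$ for the outer normal. Starting from the Cruz-Bl\'azquez--Ruiz formulation \cite{CR} of the problem of prescribing both curvatures, Battaglia and L\'opez-Soriano \cite{BL} introduced
\begin{equation}\label{eq}
\begin{cases}
\displaystyle-\Delta_gu+\frac{2(\rho+\rho')}{|M|}=2\rho\frac{Ke^u}{\int_MKe^u\,dv_g}&\text{in }M,\\[1em]
\displaystyle\pa_\nu u=2\rho'\frac{he^{u/2}}{\int_{\pa M}he^{u/2}\,ds_g}&\text{on }\pa M,
\end{cases}
\end{equation}
where $\rho,\rho'\in\R$ and $K,h$ are smooth. This is the Euler--Lagrange equation of
\[
J(u)=\frac12\int_M|\nabla u|^2+\frac{2(\rho+\rho')}{|M|}\int_Mu-2\rho\log\int_MKe^u-4\rho'\log\int_{\pa M}he^{u/2}.
\]
Since $J$ is invariant under adding constants, we work in
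\[
\mathcal H=\Big\{u\in W^{1,2}(M):\ \int_Mu=0,\ \int_MKe^u>0,\ \int_{\pa M}he^{u/2}>0\Big\}.
\]

For $K,h>0$, it is shown in \cite{BL} that solutions are compact if $\rho\notin4\pi\mathbb N$ and $\rho+\rho'\notin2\pi\mathbb N$, and that solutions then exist if $M$ is not a disk. For planar domains and constant weights, Battaglia--Caristo--Hu--Wang \cite{BCHW} computed the degree at these noncritical parameters and constructed bubbling solutions near critical ones. For the homogeneous Neumann condition $\rho'=0$, Ahmedou--Hu--Wang--Zhang \cite{AHWZ} computed the degree at critical parameters under a Morse assumption.

The first critical line $\rho+\rho'=2\pi$ was studied by Li--Liu--Liu--Zhu \cite{LLLZ}. To state their result, let $N$ be the Neumann Green function,
\[
-\Delta_gN(\cdot,p)=\delta_p-|M|^{-1},\qquad\pa_\nu N(\cdot,p)=0,\qquad\int_MN(\cdot,p)=0,
\]
and let $G=4\pi N$. For $p\in\pa M$ write $G(\cdot,p)=-4\log d_g(\cdot,p)+A(p)+o(1)$. On the set $\pa_+M=\{p\in\pa M:K(p)>0,\ h(p)>0\}$ define
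\begin{gather*}
\Lambda(p)=\lim_{\delta\downarrow0}\Big(\int_{\pa M\cap\{d_g(\cdot,p)\ge\delta\}}\frac{h}{h(p)}e^{G(\cdot,p)/2}ds_g-\frac{2e^{A(p)/2}}\delta\Big),\\
F=\pi A+\rho\log K+2\rho'\log h,\qquad
L=-\rho\Big(\frac{K_\nu}K+2\kappa\Big)+\frac{2\rho'}\pi e^{-A/2}\Lambda .
\end{gather*}
Theorems 1.1 and 1.2 of \cite{LLLZ} say that $J$ has a minimizer if $0<\rho\le2\pi$, $K,h>0$, and $L>0$ at a maximum point of $F$. This leaves three questions.
\begin{itemize}
\item[(1)] For which parameters and weights is this criterion valid?
\item[(2)] Are there solutions when the sign condition fails?
\item[(3)] For which $M$ and $\rho$ is no condition on positive $K,h$ needed?
\end{itemize}

We answer them in this order. Where $K>0$, put
\[
D=\Delta_g\log K+\frac{4\pi}{|M|}-2\Pi .
\]

\begin{thm}\label{T1}
Let $\rho+\rho'=2\pi$ and $-\infty<\rho\le4\pi$, and let each of $K,h$ be positive somewhere. Assume $K>0$ if $\rho\le0$, and $h>0$ if $\rho'\le0$. If $\rho=4\pi$, assume also $K>0$ and $D>0$ on $M$. Suppose that $\pa_+M=\emptyset$, or that $L(p)>0$ at a maximum point $p$ of $F$ in $\pa_+M$. Then $J$ attains its infimum on $\mathcal H$, and \eqref{eq} has a smooth solution.
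\end{thm}

The range is optimal, since $\inf J=-\infty$ if $\rho>4\pi$ and $\pa_+M\ne\emptyset$ (see \cite{BL} or Proposition \ref{P:test}). A weight whose parameter is negative cannot be allowed to change sign, because $J\to-\infty$ as the corresponding integral tends to zero.

When $K,h>0$, the set $\mathcal H$ is a Hilbert space for the Dirichlet product and $\nabla J$ is a compact perturbation of the identity. Let $F'$ be the derivative of $F$ along $\pa M$.

\begin{thm}\label{T2}
Let $K,h>0$ and $\rho+\rho'=2\pi$. Let $\rho<4\pi$, or let $\rho=4\pi$ and $D>0$. Suppose that $L$ and $F'$ have no common zero, and let $W$ be the sum, over the components of $\pa M$, of the winding numbers of $L+iF'$ around $0$. Then the solutions of \eqref{eq} in $\mathcal H$ form a compact subset of $C^\infty(M)$, and
\[
\deg(\nabla J,\mathcal B,0)=1-W
\]
for every large ball $\mathcal B\subset\mathcal H$. In particular \eqref{eq} has a solution if $W\ne1$.
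\end{thm}

If $F$ is a Morse function, $W$ is the number of its local maxima in $\{L<0\}$ minus the number of its local minima there. For $\rho'=0$ this agrees with the formula of \cite{AHWZ}.

\begin{cor}\label{C}
Let $K,h>0$, $\rho+\rho'=2\pi$ and $\rho<4\pi$. Then \eqref{eq} has a solution in each of the following cases.
\begin{itemize}
\item[(1)] $L<0$ at every critical point of $F$.
\item[(2)] $M=\mathbb S^2_+$, $\nabla\Psi\neq0$ on $\pa M$ and $\deg(\nabla\Psi,\mathbb S^2_+,0)\ne0$. Here $\Psi=\rho\log K+2\rho'\log\bar h$, and $\bar h$ is the harmonic extension of $h$.
\end{itemize}
\end{cor}

The second case is the counterpart for \eqref{eq} of Ruiz's theorem \cite{Ru} on prescribed curvatures. Our last theorem settles question (3). Here $\mathbb N=\{1,2,\dots\}$.

\begin{thm}\label{T3}
Let $\rho+\rho'=2\pi$. Equation \eqref{eq} has a solution for every pair of smooth positive functions $K,h$ if and only if
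\[
M\text{ is not a disk},\qquad\rho>4\pi,\qquad\rho\notin4\pi\mathbb N .
\]
If $M$ is not a disk and $\rho\in\{8\pi,12\pi,\dots\}$, it has a solution whenever $K,h>0$ and $D$ has no zero.
\end{thm}

The proofs rest on a pointwise description of blow-up. If $U$ solves a Liouville equation, then $w=e^{-U/2}$ satisfies $w_{zz}=-\frac12Qw$, where $Q=U_{zz}-\frac12U_z^2$. For constant curvatures $Q$ is holomorphic, and $Q$ and $w$ are the tools behind the classification results of \cite{GM,HW}. For variable curvatures we observe that $Q$ is bounded in $L^{4/3}$ across a blow-up point. A Korn-type inequality then shows that $w$ is close to one quadratic polynomial at all scales.

Profile estimates of this kind are due to Li \cite{Li} in the interior, and to Jevnikar--L\'opez-Soriano--Medina--Ruiz \cite{JLMR} at the boundary, for convergent curvatures and bounded area and length. Our argument needs no control of the ratio $\int_Me^u/(\int_{\pa M}e^{u/2})^2$. This is what allows us to reach and pass $\rho=4\pi$.

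Theorem \ref{T1} follows by comparison with a simplified form of the test functions of \cite{LLLZ}. Theorem \ref{T2} follows from a finite-dimensional reduction around the same functions. For the existence part of Theorem \ref{T3} we pass to the limit in the solutions of \cite{BL}. For the non-existence part we choose weights with a sharp peak. A Pohozaev identity then keeps the mass near the peak away from the values that quantization requires.

\medskip\noindent\textbf{Notations:} We use conformal coordinates $z=x+iy$ with $g=e^\varphi|dz|^2$, and put $\tilde K=Ke^\varphi$, $\tilde h=he^{\varphi/2}$. Near each component of $\pa M$ we fix one such coordinate, with $x$ periodic and $M=\{y\ge0\}$, scaled so that the unit half-disks centered on $\pa M$ are embedded. The part of $\{|z-p|<r\}$ lying in $M$ is denoted by $B_r(p)$. We write $N\sigma=\int N(\cdot,\zeta)d\sigma(\zeta)$, and $f_1\asymp f_2$ if $C^{-1}f_2\le f_1\le Cf_2$. We pass to subsequences without comment.

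\medskip
Section \ref{S2} contains the blow-up analysis. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. Two linear lemmas are proved in the Appendix.

\section{Blow-up analysis and the masses of the bubbles}\label{S2}

In this section we describe unbounded sequences of solutions. We first express $F$ and $L$ in coordinates.

In a chart we have $N=N_0+R$. Here $N_0=-\frac1{2\pi}\log|z-\zeta|$ in the interior and $N_0=-\frac1{2\pi}\log(|z-\zeta||z-\bar\zeta|)$ at the boundary. The function $R$ is smooth and symmetric, $\Delta_zR=e^\varphi/|M|$, and $\pa_yR=0$ on $\pa M$. For $s\in\pa M$,
\[
A(s)=4\pi R(s,s)+2\varphi(s),\qquad\pa_y\varphi(s)=-2\kappa e^{\varphi/2}.
\]
If a measure on $\pa M\setminus\{s\}$ equals $f(x)(x-s)^{-2}dx$ near $s$, its finite part $\fp\int$ is the limit of its mass outside $(s-\delta,s+\delta)$ minus $2f(s)/\delta$. The geodesic $\delta$-circle around $s$ meets $\pa M$ at $s\pm\delta'+c\delta'^2+O(\delta'^3)$, where $\delta'=e^{-\varphi(s)/2}\delta$. So the truncation defining $\Lambda$ gives the same limit. With $\omega(s)=\tilde h(s)e^{2\pi R(s,s)}$ and $\rho+\rho'=2\pi$, we obtain
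\begin{equation}\label{FL}
\begin{aligned}
F(s)&=4\pi^2R(s,s)+\rho\log\tilde K+2\rho'\log\tilde h,\\
\tilde L(s):=e^{\varphi/2}L(s)&=\rho\,\pa_y\log\tilde K+\frac{2\rho'}{\pi\omega(s)}\fp\int_{\pa M}he^{G(\cdot,s)/2}ds_g .
\end{aligned}
\end{equation}

The boundary bubbles are the functions $-2\log P$ on $\R^2_+$, where
\[
P=P_{s,\lambda,\theta}=(x-s)^2+y^2+2\theta\lambda y+\lambda^2,\qquad\lambda>0,\quad\theta>-1 .
\]
They satisfy
\begin{equation}\label{bub}
\begin{gathered}
2\Delta\log P=\frac{8(1-\theta^2)\lambda^2}{P^2},\qquad2\pa_y\log P\big|_{y=0}=\frac{4\theta\lambda}P,\\
\int_{\R^2_+}P^{-2}=\frac\pi{2(1+\theta)\lambda^2},\qquad\int_{\R^2_+}(z-s-i\lambda)P^{-2}=0 .
\end{gathered}
\end{equation}
For the second line take $\lambda=1$ and $c=y^2+2\theta y+1$. Then $\int_\R P^{-2}dx=\frac\pi2c^{-3/2}$ and $\int_0^\infty(y+\theta)c^{-3/2}dy=1$. The substitution $y\mapsto1/y$ gives $\int_0^\infty yc^{-3/2}dy=\int_0^\infty c^{-3/2}dy$.

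We also record a consequence of dominated convergence. If $\sigma$ is a finite measure and $p=0\in\pa M$, then the means of $N\sigma$ over $B_{2r}(0)\setminus B_r(0)$ and over $[r,2r]$ are both
\begin{equation}\label{mean}
\big(\pi^{-1}\sigma(\{p\})+o(1)\big)\log(1/r)\qquad\text{as }r\to0 .
\end{equation}

Now let $u_n\in\mathcal H$ solve \eqref{eq} with parameters $(\rho_n,\rho_n')\to(\rho,\rho')$. Set
\begin{gather*}
a_n=\Big(\int_MKe^{u_n}\Big)^{-1},\qquad b_n=\Big(\int_{\pa M}he^{u_n/2}\Big)^{-1},\\
\alpha_n=2\rho_na_nKe^{u_n}dv_g,\qquad\beta_n=2\rho_n'b_nhe^{u_n/2}ds_g,\qquad\sigma_n=\alpha_n+\beta_n,
\end{gather*}
so that $u_n=N\sigma_n$. We assume
\begin{equation}\label{M}
a_n\int_Me^{u_n}+b_n\int_{\pa M}e^{u_n/2}\le C,
\end{equation}
which is automatic for positive weights. Then $\alpha_n,\beta_n,\sigma_n$ converge weakly to measures $\alpha,\beta,\sigma$, and $u_n\to u=N\sigma$ in $L^1(M)$ and $L^1(\pa M)$. Jensen's inequality gives $a_n+b_n\le C$.

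Near a point where $|\sigma_n|$ has uniformly small mass, $e^{|u_n|}$ is bounded in $L^4(dv_g)$ and $L^4(ds_g)$. This follows from Jensen's inequality applied to $N\sigma_n$, as in Brezis--Merle \cite{BM}. By elliptic estimates there is therefore a finite set $S$ such that $u_n\to u$ in $C^\infty_{loc}(M\setminus S)$, while $\sup u_n\to+\infty$ on every neighborhood of each point of $S$.

\begin{prop}\label{P:blow}
Suppose $S\ne\emptyset$ and $\rho+\rho'\le2\pi$. Then one of the following holds.
\begin{itemize}
\item[(1)] $S$ consists of $k$ interior points and $\rho=4\pi k$. If moreover $\rho+\rho'=2\pi$, $K>0$ and $D$ has no zero, then $(\rho_n-\rho)D>0$ for large $n$.
\item[(2)] $S=\{q\}\subset\pa_+M$, $\rho+\rho'=2\pi$, $\rho\le4\pi$ and $u=G(\cdot,q)$. There are $s_n\to q$, $\lambda_n\to0$ and $\theta_n\to\rho'/2\pi$ with $\theta_n>-1$ such that $u_n+2\log P_{s_n,\lambda_n,\theta_n}\to4\pi R(\cdot,q)$ uniformly near $q$. Moreover
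\begin{equation}\label{rate}
F'(q)=0,\qquad2(\rho_n+\rho_n')-4\pi=(\tilde L(q)+o(1))\lambda_n .
\end{equation}
\end{itemize}
\end{prop}

The proof uses three local lemmas.

\begin{lem}\label{L:prof}
Let $p\in S$. There are $r_1>0$, $p_n\to p$, $\eps_n\to0$, bounded constants $c_n$ and polynomials $P_n=|z-z_n|^2+\mathrm{const}$ with $|z_n-p_n|\le C\eps_n$ such that, with $d_n=|z-p_n|+\eps_n$,
\begin{equation}\label{prof}
P_n\asymp d_n^2,\qquad u_n=-2\log P_n+c_n+O(d_n^{1/2})\qquad\text{in }B_{r_1}(p).
\end{equation}
Also $a_n=O(\eps_n^2)$. If $p$ is interior, then $\alpha(\{p\})=8\pi$. If $p\in\pa M$, then $P_n=P_{s_n,\lambda_n,\theta_n}$ with $\lambda_n\asymp\Im p_n+\eps_n$ and $\theta_n\to\theta\in[-1,\infty)$. In this case $b_n=O(\lambda_n)$ and
\begin{equation}\label{masses}
\alpha(\{p\})=4\pi(1-\theta),\quad\beta(\{p\})=4\pi\theta,\quad\frac1{\lambda_n}\int_{B_{r_1}(p)}(z-s_n)\,d\alpha_n\to4\pi(1-\theta)i .
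\end{equation}
\end{lem}

\begin{proof}
\step{Step 1:} A linear equation. Near $p$, the function $U_n=u_n-2(\rho_n+\rho_n')R(\cdot,p)$ solves
\[
-\Delta U_n=k_ne^{U_n},\qquad-\pa_yU_n=l_ne^{U_n/2}\ \text{ on }\pa M,
\]
with $\|k_n\|_{C^1}\le Ca_n$ and $\|l_n\|_{C^1}\le Cb_n$. Let $Q_n=\pa_z^2U_n-\frac12(\pa_zU_n)^2$. Then
\[
\pa_{\bar z}Q_n=-\tfrac14(\pa_zk_n)e^{U_n},\qquad\Im Q_n=\tfrac12l_n'e^{U_n/2}\ \text{ on }\pa M .
\]
If $p\in\pa M$, extend $Q_n$ by $Q_n(\bar z)=\overline{Q_n(z)}$. By \eqref{M}, $\pa_{\bar z}Q_n$ is a bounded sequence of measures on a small disk around $p$, and $Q_n$ is bounded near the boundary circle. The Cauchy--Pompeiu formula shows that $Q_n$ is bounded in $L^{4/3}$. The function $w_n=e^{-U_n/2}$ satisfies $\pa_z^2w_n=-\frac12Q_nw_n$.

\step{Step 2:} One polynomial at all scales. Let $p_n\to p$ be a minimum point of $w_n$ near $p$, and let $\|\cdot\|_r$ be the supremum norm on $B_r(p_n)$. Let $\mathcal P$ be the span of $1,x,y,|z|^2$. For $T=a|z-p_n|^2+b\cdot(z-p_n)+c$ put $|T|_r=|a|r^2+|b|r+|c|$. Then $|T|_r\asymp\|T\|_r$ and $|T|_{2r}\le4|T|_r$.

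By Step 1 and Lemma \ref{L:korn}, there are $T_r\in\mathcal P$ with
\[
\|w_n-T_r\|_r\le Cr^{1/2}\|w_n\|_r .
\]
For all $r$ below a bound independent of $n$, it follows that $\|w_n\|_r\asymp|T_r|_r$ and
\[
|T_{2r}-T_r|_{2r}\le Cr^{1/2}|T_{2r}|_{2r},\qquad|T_{2r}|_{2r}\le4(1+Cr^{1/2})|T_r|_r .
\]
Define $\eps=\eps_n$ by $\|w_n\|_\eps=2w_n(p_n)$. Then $\eps_n\to0$, because $w_n(p_n)\to0$ and $w_n$ has a positive limit away from $p$. Iterating the second inequality gives $\|w_n\|_{2^j\eps}\le C4^jw_n(p_n)$. The first then gives
\[
|T_{2^j\eps}-T_\eps|_{2^j\eps}\le C\sum_{i=1}^j4^{j-i}(2^i\eps)^{1/2}4^iw_n(p_n)\le C(2^j\eps)^{1/2}4^jw_n(p_n).
\]
Thus, in a fixed neighborhood of $p$,
\begin{equation}\label{wT}
|w_n-T_{\eps_n}|\le Cd_n^{1/2}(d_n/\eps_n)^2w_n(p_n).
\end{equation}

\step{Step 3:} The polynomial has degree two. Put $z=p_n+\eps_n\zeta$. The rescaled domains converge to $\Omega$, which is $\mathbb C$ or a closed half-plane. By \eqref{wT}, $w_n/w_n(p_n)$ and $T_{\eps_n}/w_n(p_n)$ converge locally uniformly to the same $\hat T\in\mathcal P$. It satisfies $\hat T\ge1=\hat T(0)$ on $\Omega$, and its maximum on $\Omega\cap\{|\zeta|\le1\}$ is $2$.

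If $\hat T$ were affine, it would equal $1+\Im\zeta$, and $\Delta\log\hat T=-(1+\Im\zeta)^{-2}$ would not be integrable. This is impossible, since $\Delta U_n$ is bounded in $L^1$. So the leading coefficient of $\hat T$ is positive, and $T_{\eps_n}\asymp(d_n/\eps_n)^2w_n(p_n)$.

Let $P_n$ be $T_{\eps_n}$ divided by its leading coefficient. Then \eqref{wT} gives \eqref{prof} for small $r_1$. Evaluating at a fixed point other than $p$ shows that $c_n$ is bounded. If $p\in\pa M$, then $P_n$ is positive on $\{y\ge0\}$. So it has the stated form, with $\lambda_n^2=\min_{y=0}P_n\asymp(\Im p_n+\eps_n)^2$ and $\theta_n\lambda_n=-\Im z_n=O(\lambda_n)$. The bounds on $a_n$ and $b_n$ follow from \eqref{M} and \eqref{prof}.

\step{Step 4:} The masses. The rescaled densities of $\alpha_n$ are bounded by $C(1+|\zeta|)^{-4}$ and converge weakly to $2\Delta\log\hat T$. If $\Omega=\mathbb C$, then $\hat T=1+|\zeta|^2$ and $\alpha(\{p\})=8\pi$. If in addition $p\in\pa M$, then $\eps_n=o(\lambda_n)$, $\theta=-1$ and $p_n=s_n+i\lambda_n+o(\lambda_n)$. This gives the first and third statements in \eqref{masses}. If $\Omega$ is a half-plane, then $\lambda_n\asymp\eps_n$ and $\theta>-1$, and these two statements follow from \eqref{bub}.

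Finally, $u=-4\log|z-p|+O(1)$ by \eqref{prof}. So \eqref{mean} gives $\sigma(\{p\})=4\pi$ when $p\in\pa M$.
\end{proof}

Let $p\in M$. Let $\chi$ be a cutoff function equal to $1$ near $p$, supported in a chart where $K,h>0$ and which does not meet $S\setminus\{p\}$. Put
\[
m_n=\int\chi\,d\sigma_n,\qquad H_n=u_n-N_0(\chi\sigma_n)=R(\chi\sigma_n)+N((1-\chi)\sigma_n).
\]
Then $H_n$ is bounded in $C^3(\supp\chi)$. Near $p$ we have $\Delta H_n=2(\rho_n+\rho_n')e^\varphi/|M|$, and $\pa_yH_n=0$ on $\pa M$. We let $V_n$ stand for $H_n+\log\tilde K$ in integrals against $\alpha_n$, and for $H_n+2\log\tilde h$ in integrals against $\beta_n$.

\begin{lem}\label{L:poh}
Let $m_*=8\pi$ if $p$ is interior and $m_*=4\pi$ if $p\in\pa M$. Let $Y(z)$ be a polynomial of degree at most two, viewed as a vector field, with real coefficients if $p\in\pa M$. Then
\begin{equation}\label{poh}
2\Big(\frac{m_n}{m_*}-1\Big)\int\chi\Re Y'\,d\sigma_n=\int\chi\,Y\cdot\nabla V_n\,d\sigma_n+\int Y\cdot\nabla\chi\,(d\alpha_n+2d\beta_n).
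\end{equation}
\end{lem}

\begin{proof}
We compute $\int\chi\,Y\cdot\nabla(u_n-H_n)\,d\sigma_n$ in two ways. First we symmetrize the kernel, as in \cite{SS}. Since $Y(z)-Y(\zeta)=\frac12(z-\zeta)(Y'(z)+Y'(\zeta))$,
\[
\big(Y(z)\cdot\nabla_z+Y(\zeta)\cdot\nabla_\zeta\big)N_0=-\frac2{m_*}\Re\big(Y'(z)+Y'(\zeta)\big).
\]
So the integral equals $-\frac{2m_n}{m_*}\int\chi\Re Y'd\sigma_n$. The double integral over $\pa M\times\pa M$ is taken here as a symmetric principal value.

Second, we write $e^{u_n}\nabla u_n=\nabla e^{u_n}$ and $e^{u_n/2}\pa_xu_n=2\pa_xe^{u_n/2}$, and integrate by parts. Since $Y$ is tangent to $\pa M$, the integral equals $-2\int\chi\Re Y'd\sigma_n$ minus the right side of \eqref{poh}.
\end{proof}

Part (1) of the next lemma is a form of the estimate of Chen--Lin \cite{CL}.

\begin{lem}\label{L:mass}
Let $p\in S$ and let $\chi$ be as above.
\begin{itemize}
\item[(1)] If $p$ is interior, there are numbers $\Theta_n$ with $\Theta_n/a_n\to+\infty$ such that
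\[
m_n-8\pi=\Theta_n\Big(D(z_n)+\frac{2(\rho_n+\rho_n')-4\pi}{|M|}\Big)+O(a_n).
\]
\item[(2)] If $p\in\pa M$ and $H=u+4\log|z-p|$, then
\begin{gather}
(1-\theta)\pa_x\log\tilde K+2\theta\,\pa_x\log\tilde h+\pa_xH=0\quad\text{at }p,\label{bal}\\
m_n-4\pi=2\pi(1-\theta)\lambda_n\pa_y\log\tilde K(p)+2\rho'b_n\fp\int_{\pa M}\chi he^{u/2}ds_g+o(\lambda_n).\label{mb}
\end{gather}
\end{itemize}
\end{lem}

\begin{proof}
(1) Since $m_n\to8\pi$, we have $a_n\asymp\eps_n^2$. On $\supp\chi$ the density of $\alpha_n$ is $C_n\eps_n^2P_n^{-2}(1+O(d_n^{1/2}))$ with $C_n\asymp1$, and $P_n$ is radial about $z_n$. Taking $Y=1$ and $Y=i$ in \eqref{poh} gives $\nabla V_n(z_n)=O(\eps_n)$. Taking $Y=z-z_n$ and expanding $\nabla V_n$ at $z_n$, we get
\[
\frac{m_n}{4\pi}(m_n-8\pi)=\frac12\Delta V_n(z_n)\int\chi|z-z_n|^2d\alpha_n+O(\eps_n^2).
\]
The integral is comparable to $\eps_n^2|\log\eps_n|$. Since $\Delta\varphi=-2\Pi e^\varphi$, this proves (1).

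(2) Here $\chi\sigma_n\rightharpoonup4\pi\delta_p$ and $H_n\to H$. The choice $Y=1$ gives \eqref{bal}. Now take $Y=z-s_n$. The left side of \eqref{poh} is $(2+o(1))(m_n-4\pi)$. We have $a_n+\int\chi|z-s_n|^2d|\alpha_n|=o(\lambda_n)$. So by \eqref{masses}, the terms with $\alpha_n$ on the right side add up to
\[
4\pi(1-\theta)\lambda_n\pa_y\log\tilde K(p)+o(\lambda_n).
\]
On $\pa M$ write $\tilde he^{u_n/2}=f_n/P_n$. By \eqref{prof}, $f_n=f_n(s_n)+O((|x-s_n|+\lambda_n)^{1/2})$, and $f_n\to f=\tilde he^{H/2}$. The terms with $\beta_n$ equal $2\rho_n'b_n$ times
\[
\int\frac{(x-s_n)(\chi\pa_xV_n+2\pa_x\chi)f_n}{(x-s_n)^2+\lambda_n^2}\,dx\ \longrightarrow\ 2\operatorname{p.v.}\!\int\frac{(\chi f)'}{x-p}\,dx=2\fp\int\frac{\chi f}{(x-p)^2}\,dx .
\]
The convergence holds because the kernel is odd, so that the interval $|x-s_n|<\delta$ contributes $O(\delta^{1/2})+o(1)$. Since $b_n=O(\lambda_n)$, \eqref{mb} follows.
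\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:blow}}]
Since $a_n\to0$, the measure $\alpha$ is supported in $S$. If $S$ has no boundary point, then $2\rho=8\pi k$. The sign of $\rho_n-\rho$ is obtained by summing Lemma \ref{L:mass}(1) over $S$.

If $S$ has $l\ge1$ boundary points and $k$ interior points, then also $b_n\to0$, and $2(\rho+\rho')=8\pi k+4\pi l$. Hence $S=\{q\}$, $\sigma=4\pi\delta_q$ and $\rho'=2\pi\theta\ge-2\pi$. The bounded measures $a_ne^{u_n}dv_g$ concentrate at $q$, and $K$ has integral $1$ against them. So $K(q)>0$, and likewise $h(q)>0$.

The uniform convergence follows from \eqref{prof} and the convergence away from $q$. It gives
\begin{equation}\label{bn}
b_n\int_{\pa M}\chi he^{u_n/2}ds_g=(\pi\omega(q)+o(1))\,b_n/\lambda_n,
\end{equation}
and the left side tends to $1$. By \eqref{FL}, equation \eqref{bal} now says that $F'(q)=0$, and \eqref{mb} becomes
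\begin{equation}\label{rate2}
\int\chi\,d\alpha_n+\beta_n(\pa M)=4\pi+(\tilde L(q)+o(1))\lambda_n .
\end{equation}
The left side is $2(\rho_n+\rho_n')+O(a_n)$, which proves \eqref{rate}.
\end{proof}

\section{Construction of the blow-up sequence and existence of minimizers}\label{S3}

In this section we expand $J$ along a family of test functions and prove Theorem \ref{T1}. From now on $\rho+\rho'=2\pi$.

Fix a radial cutoff $\chi_0$, equal to $1$ for $|z|\le\frac14$ and to $0$ for $|z|\ge\frac12$. For $s\in\pa M$ define the smooth function
\[
Z=Z_{s,\lambda,\theta}=G(\cdot,s)+\chi_0(z-s)E,\qquad E=4\log|z-s|-2\log P_{s,\lambda,\theta}.
\]
In $B_{1/4}(s)$ it equals $-2\log P+4\pi R(\cdot,s)$. We leave $\theta$ independent of $\rho$, because we need estimates that are uniform as $\theta\downarrow-1$.

\begin{prop}\label{P:test}
As $\lambda\to0$, uniformly for $s$ in compact subsets of $\pa_+M$ and $\theta$ in bounded subsets of $(-1,\infty)$,
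\begin{equation}\label{exp}
J(Z)=c_\rho(\theta)-2F(s)-2\lambda\tilde L(s)+O(\lambda^2|\log\lambda|).
\end{equation}
Here $c_\rho(\theta)=4\pi\theta-(8\pi-2\rho)\log(1+\theta)+C_\rho$, and $C_\rho$ depends only on $\rho$.
\end{prop}

\begin{proof}
We take $s=0$ and write $R_0=R(0,0)$ and $B_r=B_r(0)$.

\step{Step 1:} The Dirichlet energy. Integrating by parts, we have as $r\to0$
\begin{gather*}
\frac12\int_{M\setminus B_r}|\nabla G|^2=-8\pi\log r+8\pi^2R_0+o(1),\\
\int_{M\setminus B_r}\Big(\nabla G\cdot\nabla(\chi_0E)+\frac{4\pi}{|M|}\chi_0E\Big)dv_g=-\int_{|z|=r}E\,\pa_rG=16\pi\log\frac r\lambda+o(1).
\end{gather*}
By scaling, $\frac12\int_{\R^2_+\setminus B_r}|\nabla E|^2=8\pi\log(\lambda/r)+c(\theta)+o(1)$ for some function $c$. For $|z|\ge\frac14$ we have $|E|+|z||\nabla E|\le C\lambda/|z|$. So replacing $E$ by $\chi_0E$ changes this integral by $O(\lambda^2)$. Adding the three terms gives
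\begin{equation}\label{dir}
\frac12\int_M|\nabla Z|^2+\frac{4\pi}{|M|}\int_MZ=-8\pi\log\lambda+8\pi^2R_0+c(\theta)+O(\lambda^2).
\end{equation}
To find $c$, take $\lambda=1$. Since $\pa_\theta E=-4y/P$ vanishes on $y=0$, \eqref{bub} gives
\[
c'(\theta)=-\int_{\R^2_+}\Delta E\,\pa_\theta E=8(1-\theta^2)\frac d{d\theta}\int_{\R^2_+}P^{-2}=4\pi-\frac{8\pi}{1+\theta}.
\]

\step{Step 2:} The area term. The probability measure proportional to $P^{-2}$ has barycenter $i\lambda$. Its density is at most $C\lambda^2|z|^{-4}$ for $|z|\ge2\lambda$, because $P\ge(|z|-\lambda)^2$. Expanding $\tilde Ke^{4\pi R(\cdot,0)}$ to first order gives
\[
\int_MKe^Z=\frac{\pi\tilde K(0)e^{4\pi R_0}}{2(1+\theta)\lambda^2}\Big(1+\lambda\,\pa_y\log\tilde K(0)+O(\lambda^2|\log\lambda|)\Big).
\]

\step{Step 3:} The boundary term. For $|x|\le\frac14$ we have $he^{Z/2}ds_g=f\,(x^2+\lambda^2)^{-1}dx$ with $f=\tilde he^{2\pi R(\cdot,0)}$. On the rest of $\pa M$ we have $Z=G+O(\lambda^2)$. Expanding $f$ to first order gives
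\[
\int_{\pa M}he^{Z/2}=\frac{\pi\omega(0)}\lambda+\fp\int_{\pa M}he^{G/2}ds_g+O(\lambda).
\]
We insert the three expansions in $J$. The terms in $\log\lambda$ cancel, and \eqref{FL} gives \eqref{exp}.
\end{proof}

\begin{lem}\label{L:close}
In case {\rm(2)} of Proposition \ref{P:blow}, let $Z_n=Z_{s_n,\lambda_n,\theta_n}$. Then $\|\nabla(u_n-Z_n)\|_{L^2}\to0$ and $J(u_n)-J(Z_n)\to0$. If $\rho<4\pi$, the same holds with $\rho'/2\pi$ in place of $\theta_n$.
\end{lem}

\begin{proof}
For either choice, $u_n-Z_n\to0$ uniformly on $M$. The Laplacians and normal derivatives of $u_n$ and $Z_n$ are bounded in $L^1$, by \eqref{M} and \eqref{bub}. Hence $\int\nabla(u_n-Z_n)\cdot\nabla(u_n\pm Z_n)\to0$. By \eqref{M}, $a_n\int Ke^{Z_n}\to1$ and $b_n\int he^{Z_n/2}\to1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
The set $\mathcal H$ is not empty: choose the boundary values first, and then add an interior bump where $K>0$. Both exponential integrals are weakly continuous. On bounded sets, each of them can approach $0$ only if its parameter is positive, and then $J\to+\infty$. So for large $n$, $J$ has a minimizer $u_n$ on $\mathcal H\cap\{\|\nabla u\|_{L^2}\le n\}$, and $J(u_n)\downarrow\inf_{\mathcal H}J\ge-\infty$.

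By the Lagrange multiplier rule and elliptic regularity, $u_n$ is a smooth solution of \eqref{eq} with parameters $\tau_n(\rho,\rho')$, where $0<\tau_n\le1$. If a subsequence of $u_n$ is bounded, then some $u_n$ is a global minimizer. Suppose this is not so, and assume \eqref{M} for the moment.

Case (1) of Proposition \ref{P:blow} would force $\rho=4\pi$ and $\tau_n\to1$. Then $D>0$ would give $\tau_n>1$, which is false. So case (2) holds. In particular $\pa_+M\neq\emptyset$, and by Lemma \ref{L:close} and \eqref{exp},
\begin{equation}\label{low}
J(u_n)=c_\rho(\theta_n)-2F(q)+o(1).
\end{equation}
Since $c_\rho$ is bounded below for $\rho\le4\pi$, the infimum of $J$ is finite. Now we use $L(p)>0$. For a small fixed $\lambda$, \eqref{exp} and \eqref{low} give
\[
\inf_{\mathcal H}J\le J(Z_{p,\lambda,\theta_n})\le c_\rho(\theta_n)-2F(p)-\lambda\tilde L(p)\le J(u_n)-\lambda\tilde L(p)+o(1).
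\]
This is a contradiction.

It remains to verify \eqref{M} when a weight is not everywhere positive, in which case $\rho<4\pi$. Let $J^1$ be the functional with $K=h=1$. The finiteness of the infimum was obtained above without any condition on $L$. So $J^1$ is bounded below, which is the Moser--Trudinger inequality of \cite{BL}. Now
\[
C\ge J(u_n)=J^1(u_n)+2\rho\log\Big(a_n\int_Me^{u_n}\Big)+4\rho'\log\Big(b_n\int_{\pa M}e^{u_n/2}\Big).
\]
A logarithm with a nonpositive coefficient is bounded, because its weight is positive. A logarithm with a positive coefficient is bounded below, and hence also above. This proves \eqref{M}.
\end{proof}

\section{The degree formula and an application on the hemisphere}\label{S4}

In this section we prove Theorem \ref{T2} and Corollary \ref{C}. We compare the critical equation with subcritical ones, whose degree is $1$, and count the subcritical solutions that blow up.

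Let $K,h>0$ and $\rho<4\pi$, and fix $\theta=\rho'/2\pi>-1$. We identify $\mathcal H$ with $W^{1,2}(M)/\R$, with the Dirichlet product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For $\xi=(s,\lambda)$ put
\[
Z_\xi=Z_{s,\lambda,\theta},\qquad\pa_1=\lambda\pa_s,\qquad\pa_2=\lambda\pa_\lambda,\qquad e_i=\pa_iZ_\xi .
\]

\begin{lem}\label{L:red}
The following statements hold uniformly in $s$ as $\lambda\to0$.
\begin{itemize}
\item[(1)] Every iterated $\pa_i$-derivative of $Z_\xi$ is bounded in $\mathcal H$, and $(\langle e_i,e_k\rangle)$ tends to a positive multiple of the identity. Every derivative of $J$ of order at least two is bounded on the unit ball around $Z_\xi$.
\item[(2)] We have $\|\nabla J(Z_\xi)\|+\|J''(Z_\xi)e_i\|=O(\lambda^{3/4})$, and
\[
\big(J'(Z_\xi)e_i\big)_{i=1,2}=-2\lambda(\pa_sF,\tilde L)+o(\lambda),\qquad\big(\langle Z_\xi,e_i\rangle\big)_{i=1,2}=(0,-8\pi)+o(1).
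\]
\item[(3)] There are $c,\varrho>0$ such that $J''(Z_\xi+v)[\phi,\phi]\ge c\|\phi\|^2$ for $\|v\|\le\varrho$ and $\phi\perp e_1,e_2$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The function $Z_\xi+2\chi_0(z-s)\log P$ is independent of $\lambda$ and smooth in $(z,s)$. Each $\pa_i$-derivative of $\log P$ is a smooth function of $\zeta=(z-s)/\lambda$ which is $O(|\zeta|^{-1})$ at infinity, with gradient $O(|\zeta|^{-2})$. This gives the bounds on $Z_\xi$. The rescaled $e_1,e_2$ converge in energy to $4x/P$ and $-4(1+\theta y)/P$, where $P=P_{0,1,\theta}$. Lemma \ref{L:Q} then gives the limit of the Gram matrix.

Let $\mu_\xi$ and $\mu_\xi'$ be the probability measures proportional to $Ke^{Z_\xi}dv_g$ and $he^{Z_\xi/2}ds_g$. Split $M$ into $\Omega_0=B_\lambda(s)$, the half-annuli $\Omega_j=B_{2^j\lambda}(s)\setminus B_{2^{j-1}\lambda}(s)$ with $2^j\lambda\le\frac14$, and one last piece. On $\Omega_j$, these two measures are at most $C2^{-j}$ times the normalized area and length.

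Let $\|\phi\|\le1$, with $\phi$ normalized to have mean zero on $\Omega_0$. Its mean on $\Omega_j$ is $O(\sqrt j)$, by the Poincar\'e and Cauchy--Schwarz inequalities. Trudinger's inequality and its trace version on each $\Omega_j$ give
\begin{equation}\label{unif}
\int e^{k|\phi|}(d\mu_\xi+d\mu_\xi')\le C_k\qquad\text{for every }k .
\end{equation}
The derivatives of the logarithmic terms of $J$ are cumulants with respect to the normalizations of $e^v\mu_\xi$ and $e^{v/2}\mu'_\xi$. So \eqref{unif} bounds them.

(2) Let $r=|z-s|$ in $B_{1/4}(s)$ and $r=1$ elsewhere. By \eqref{bub} and the choice of $\theta$, $Z_\xi$ solves \eqref{eq} up to an error $O(\lambda^2(r+\lambda)^{-3}+\lambda)$ in $M$ and an error $O(\lambda(r+\lambda)^{-1})$ on $\pa M$. For $\phi$ as above, $\Omega_j$ therefore contributes $O(\lambda\sqrt{j+1})$ to $J'(Z_\xi)\phi$. Hence $\|\nabla J(Z_\xi)\|=O(\lambda|\log\lambda|^{3/2})$.

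The other statements follow by interpolation. If a Hilbert space valued function on a square is $O(\delta)$, and its derivatives of order $k$ are bounded, then its gradient is $O(\delta^{1-1/k})$. We apply this near $\xi_0$, in the variables $((s-s_0)/\lambda_0,\lambda/\lambda_0)$, to $\nabla J(Z_\xi)$ and to the remainder in \eqref{exp}. The bounds on the higher derivatives come from (1). We also apply it to
\[
\tfrac12\|Z_\xi\|^2+8\pi\log\lambda-8\pi^2R(s,s)-c(\theta).
\]
This function is $O(\lambda)$ by \eqref{dir}, and its derivatives are $O(|\log\lambda|^{1/2})$.

(3) By (1) it suffices to treat $v=0$. We have
\[
J''(Z_\xi)[\phi,\phi]=\|\phi\|^2-2\rho\Var_{\mu_\xi}\phi-\rho'\Var_{\mu'_\xi}\phi .
\]
Suppose that this has a limit $\le0$ along $\lambda_n\to0$, with $\|\phi_n\|=1$ and $\phi_n\perp e_1,e_2$. The rescaled $\phi_n$ converge weakly in $W^{1,2}_{loc}$ to a function $\phi$ of energy at most $1$, orthogonal to the limits of $e_1,e_2$. By \eqref{unif} the variances converge. In the notation of Lemma \ref{L:Q} we get
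\[
\mathcal Q(\phi)+1-\int_{\R^2_+}|\nabla\phi|^2\le0 .
\]
So $\mathcal Q(\phi)=0$ and $\phi$ has energy $1$. But then Lemma \ref{L:Q} and the orthogonality make $\phi$ constant, a contradiction.
\end{proof}

Suppose $\|Z_{\xi_n}-Z_{\xi_n'}\|\to0$ with $\lambda_n,\lambda_n'\to0$. By \eqref{unif}, $\mu'_{\xi_n}-\mu'_{\xi_n'}\to0$ in total variation. Now $\mu'_\xi$ is asymptotic to the Cauchy distribution with center $s$ and width $\lambda$. So $\lambda_n'/\lambda_n\to1$ and $(s_n'-s_n)/\lambda_n\to0$.

Together with Lemma \ref{L:red}(1) and the inverse function theorem, this gives a uniform tubular neighborhood. For small $\varrho$ and $\lambda_*$, the map
\[
(\xi,\phi)\mapsto Z_\xi+\phi,\qquad\lambda<\lambda_*,\quad\phi\perp e_1,e_2,\quad\|\phi\|<\varrho,
\]
is a diffeomorphism onto an open set. If $\|u_n-Z_{\xi'_n}\|\to0$ and $\lambda_n'\to0$, then $u_n$ lies in this set, with $\lambda_n/\lambda_n'\to1$ and $\|\phi_n\|\to0$.

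\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
\step{Step 1:} Compactness. Consider solutions with $\rho_n+\rho_n'=2\pi$, $\rho_n\le4\pi$ and $\rho_n\to\rho$. Case (1) of Proposition \ref{P:blow} is excluded by the hypothesis on $\rho$ and $D$. In case (2), \eqref{rate} would give $F'(q)=L(q)=0$. So these solutions are compact. The degree $d$ is therefore well defined, and $d$ and $W$ do not change when $\rho$ is slightly decreased. We may thus assume $\rho<4\pi$.

\step{Step 2:} The subcritical problem. For $t>0$ let $J_t=J+\frac t2\|\cdot\|^2$. Its critical points solve \eqref{eq} with parameters $(\rho,\rho')/(1+t)$. By Proposition \ref{P:blow}, the solutions with parameters $\tau(\rho,\rho')$, $0\le\tau\le(1+t)^{-1}$, are bounded. Hence the total degree of $\nabla J_t$ is $1$.

As $t\to0$, the critical points of $J_t$ outside $\mathcal B$ blow up. By \eqref{rate}, they satisfy $F'(q)=0$ and $4\pi t/\lambda\to-\tilde L(q)$. Choose $C_1$ so that $|\tilde L|<4\pi C_1$ on $\pa M$ and $|\tilde L|>4\pi/C_1$ on $\{F'=0\}$. Put
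\[
\Sigma_t=\pa M\times(t/C_1,C_1t),\qquad\mathcal N_t=\{Z_\xi+\phi:\ \xi\in\Sigma_t,\ \phi\perp e_1,e_2,\ \|\phi\|<\varrho/2\}.
\]
By Lemma \ref{L:close}, for small $t$ all critical points of $J_t$ lie in the disjoint open sets $\mathcal B$ and $\mathcal N_t$. Therefore
\[
1=d+\deg(\nabla J_t,\mathcal N_t,0).
\]

\step{Step 3:} Reduction. For $\xi\in\overline\Sigma_t$ we have $\|\nabla J_t(Z_\xi)\|=O(t^{3/4})$. By Lemma \ref{L:red}(3), $J_t$ is uniformly convex on the fiber over $\xi$. So it has exactly one critical point $u_\xi=Z_\xi+\phi_\xi$ on this fiber. This point is a minimum, it depends smoothly on $\xi$, and $\|\phi_\xi\|=O(t^{3/4})$. Let $j(\xi)=J_t(u_\xi)$. The vector $\nabla J_t(u_\xi)$ lies in the span of $e_1,e_2$, and
\[
J_t'(u_\xi)e_i=J_t'(Z_\xi)e_i+O(t^{3/2}),\qquad\langle\pa_i\phi_\xi,e_k\rangle=-\langle\phi_\xi,\pa_ie_k\rangle=O(t^{3/4}).
\]
By Lemma \ref{L:red}(2),
\[
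(\pa_1j,\pa_2j)=-2\lambda\Big(\pa_sF,\ \tilde L+\frac{4\pi t}\lambda\Big)+o(t).
\]
On $\lambda=t/C_1$, the field in parentheses has positive second component. On $\lambda=C_1t$ it is homotopic to $(F',L)$ through fields without zeros. In the oriented boundary of $\Sigma_t$, this side is traversed in the direction of decreasing $s$. So $\deg(\nabla j,\Sigma_t,0)$ is minus the total winding number of $F'+iL$, and this equals $W$.

Finally, choose a $C^1$-small function $\psi(\xi)$ such that $j+\psi$ is a Morse function, and regard $\psi$ as a function on $\mathcal N_t$. Its gradient is small and lies in the span of $e_1,e_2$, so it is a compact map. The critical points of $J_t+\psi$ correspond to those of $j+\psi$. They are nondegenerate and have the same Morse indices, because the Hessian is positive along the fibers. Hence $\deg(\nabla J_t,\mathcal N_t,0)=\deg(\nabla j,\Sigma_t,0)=W$.
\end{proof}

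\begin{proof}[\textbf{Proof of Corollary \ref{C}}]
In case (1), $L+iF'$ omits $[0,\infty)$, so $W=0$. On the hemisphere, $\kappa=0$, $A$ is constant and $\Lambda=-\pi e^{A/2}\bar h_\nu/h$; see \cite[Section 4]{LLLZ}. Thus $L+iF'=-\Psi_\nu+i\Psi'$. The frame formed by the normal and the tangent turns once along the boundary, so $\deg(\nabla\Psi,\mathbb S^2_+,0)=1-W$.
\end{proof}

\section{Solvability for all positive weights}\label{S5}

In this section we prove Theorem \ref{T3}. The main part is the construction, on an arbitrary surface, of weights for which there is no solution.

Fix a smooth radial function $\ell$ on $\mathbb C$ with $\pa_r\ell>0$ for $r=|z|>0$, equal to $r^2+\mathrm{const}$ near $0$ and to $\log r$ for $r\ge1$. Put $\ell_\delta(z)=\ell(z/\delta)+\log\delta$. Then
\[
\ell_\delta=\log r\quad\text{for }r\ge\delta,\qquad r\pa_r\ell_\delta\asymp\min\{1,r^2/\delta^2\}.
\]
We choose a point $p$, with $z(p)=0$, and smooth positive weights that depend on $\delta$ only in $B_\delta=B_\delta(0)$. We then suppose that there are solutions $u_n$ for some $\delta=\delta_n\to0$, and derive a contradiction.

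We keep the notation of Section \ref{S2}. The measures $\sigma_n$ have total variation $2|\rho|+2|\rho'|$. On compact subsets of $M\setminus\{p\}$ the weights are eventually fixed and \eqref{M} holds. So the local Lemmas \ref{L:prof} and \ref{L:mass} apply at the points of the finite blow-up set $S\subset M\setminus\{p\}$. The exact identity \eqref{poh} holds at $p$ as well. Below, $\chi,m_n,H_n,V_n$ refer to $p$.

\begin{prop}\label{P:no1}
If $\rho\in4\pi\mathbb N$, there are smooth $K,h>0$ for which \eqref{eq} has no solution.
\end{prop}

\begin{proof}
Take $p$ in the interior and $h=1$. Let $f$ be smooth with $\Delta_gf=2\Pi-4\pi/|M|$, and let $G_0$ be the Dirichlet Green function. Put $\log K=f+2\pi\gamma G_0(\cdot,p)$, so that $D=0$ away from $p$. By Hopf's lemma we can fix $\gamma\ge2$ so large that $L>0$ on $\pa M$. Near $p$, $\log K$ is $-\gamma\log r$ plus a smooth function. We replace $\log r$ by $\ell_\delta$ there.

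Since $\sigma\ge0$ near $p$, the function $u$ is bounded below there. By Fatou's lemma,
\begin{equation}\label{fat}
\sigma_n(B_{r}\setminus B_{\delta_n})/a_n\to+\infty\qquad\text{for each small }r>0 .
\end{equation}
In particular $a_n\to0$.

Suppose that $S$ contains a boundary point $q$. Then $b_n\to0$. Since $\sigma(M)=4\pi$ and $\sigma(\{p\})\ge0$, we get $S=\{q\}$ and $\sigma=4\pi\delta_q$. So \eqref{rate2} holds at $q$. Its left side is at most $\sigma_n(M)=4\pi$, which contradicts $L(q)>0$.

Thus $S$ is interior or empty. By Lemma \ref{L:mass}(1), $m_n=8\pi k+O(a_n)$ for an integer $k\ge0$. Hence
\begin{equation}\label{quant}
m_n(m_n-8\pi)\ge-Ca_n .
\end{equation}
The function $V_n+\gamma\ell_{\delta_n}$ is bounded in $C^2$. So $V_n$ is concave on $B_{c\delta_n}$ for a small fixed $c$, and it has a critical point $\zeta_n=O(\delta_n^2)$. Let $Y=z-\zeta_n$. Then $Y\cdot\nabla V_n\le0$ on $B_{c\delta_n}$. If $r_0$ is small, then on $B_{r_0}\setminus B_{c\delta_n}$ we have
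\[
Y\cdot\nabla V_n=-\gamma r\pa_r\ell_{\delta_n}+O(r_0+\delta_n)\le-c'<0 .
\]
Now \eqref{poh} and \eqref{quant} give $\sigma_n(B_{r_0}\setminus B_{\delta_n})\le Ca_n$. This contradicts \eqref{fat}.
\end{proof}

\begin{prop}\label{P:no2}
If $\rho<4\pi$, there are smooth $K,h>0$ for which \eqref{eq} has no solution.
\end{prop}

\begin{proof}
\step{Step 1:} The weights. Take $p\in\pa M$ and $\gamma_+>2+2(|\rho|+|\rho'|)/\pi$. Let $\gamma=\gamma_+$ if $\rho>0$, and $\gamma=-1$ otherwise. Define $\gamma'$ from $\rho'$ in the same way. Choose the weights so that, near $p$,
\[
\log\tilde K=-\gamma\ell_\delta-4\pi R(\cdot,0),\qquad2\log\tilde h=-\gamma'\ell_\delta-4\pi R(\cdot,0).
\]

If $\rho'\le0$ we make one more choice. For $\theta\in[-1,0]$ and $s\in\pa M$ near $p$ with $|s|\geq\delta$,
\[
(1-\theta)\pa_x\log\tilde K(s)+2\theta\,\pa_x\log\tilde h(s)+4\pi\pa_xR(x,s)|_{x=s}=\frac{\theta-(1-\theta)\gamma_+}s+O(1).
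\]
Fix $r_2$, independent of $\delta$ and $\theta$, such that this is nonzero for $\delta\le|s|\le r_2$. Take a smooth $\psi$ that vanishes on $\pa M\cup B_{r_2/2}$ and has $\pa_y\psi>0$ on $\pa M\setminus B_{r_2}$. We multiply $K$ by $e^{T\psi}$, with $T$ large and fixed in Step 4. In this case we take $\supp\chi\subset B_{r_2/2}$.

\step{Step 2:} Two identities at $p$. The measure $\hat\sigma_n=\chi(\gamma\alpha_n+\gamma'\beta_n)$ satisfies $\hat\sigma_n\ge\chi|\sigma_n|$. Put
\begin{gather*}
\eta_n=|\rho|a_n+|\rho'|b_n,\qquad I_n=\int r\pa_r\ell_{\delta_n}\,d\hat\sigma_n,\qquad X_n=\int\chi x\,d\sigma_n,\\
\mathcal E_n=\eta_n+\int r^2(1+\pa_r\ell_{\delta_n})\,d\hat\sigma_n .
\end{gather*}
Outside any fixed neighborhood of $p$, the mass of $\hat\sigma_n$ is $O(\eta_n)$. So for every $\varepsilon>0$ and large $n$,
\begin{equation}\label{err}
\mathcal E_n\le\varepsilon I_n+C_\varepsilon\eta_n .
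\end{equation}
The gradient of $H_n-4\pi R(\cdot,0)$ at $0$ has the form $(v_n,0)$, with $v_n$ bounded. Taking $Y=z$ and $Y=z^2$ in \eqref{poh} gives
\begin{equation}\label{two}
\Big(2-\frac{m_n}{2\pi}\Big)m_n=I_n-v_nX_n+O(\mathcal E_n),\qquad\Big(2-\frac{m_n}{2\pi}\Big)X_n=O(\mathcal E_n).
\end{equation}
Let $m=\sigma(\{p\})$. By \eqref{mean}, Jensen's inequality and Fatou's lemma,
\begin{equation}\label{div}
\int_{r\ge\delta_n}\chi Ke^{u_n}dv_g\to\infty\ \text{ if }\gamma+\frac m\pi>2,\qquad\int_{r\ge\delta_n}\chi he^{u_n/2}ds_g\to\infty\ \text{ if }\gamma'+\frac m\pi>2 .
\end{equation}

\step{Step 3:} The case $S=\emptyset$. Since $\gamma_++m/\pi>2$, \eqref{div} shows that $a_n\to0$ if $\rho>0$, and that $b_n\to0$ if $\rho'>0$. So $\sigma\le0$ away from $p$, and $m\ge4\pi$. Then both conditions in \eqref{div} hold, and $I_n/\eta_n\to\infty$.

On the other hand, $m_n=4\pi+O(\eta_n)$. The formula for $H_n$ then gives $v_n=O(\eta_n+\int r\,d\hat\sigma_n)$. By Cauchy--Schwarz, $v_nX_n=O(\mathcal E_n)$. The first identity in \eqref{two} and \eqref{err} now give $I_n=O(\eta_n)$, a contradiction.

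\step{Step 4:} The case $S\neq\emptyset$. The measure $\alpha$ has one sign and total mass $2\rho<8\pi$, so $S\subset\pa M$. Hence $\eta_n\to0$ and $m_n\to m=4\pi(1-\#S)\le0$. The second identity in \eqref{two} gives $X_n=O(\mathcal E_n)$. The first then gives
\[
\Big(2-\frac{m_n}{2\pi}\Big)m_n\ge\frac12I_n-C\eta_n .
\]
It follows that $m=0$, $S=\{q\}$, $u=G(\cdot,q)$ and
\begin{equation}\label{mlow}
m_n\ge\tfrac16I_n-C\eta_n .
\end{equation}
Let $\lambda_n$ and $\theta$ be the parameters of the bubble at $q$. From $\sigma_n(M)=4\pi$ and \eqref{mb} at $q$, we get
\begin{equation}\label{mq}
-m_n=2\pi(1-\theta)\lambda_n\pa_y\log\tilde K(q)+2\rho'b_n\fp\int_{\pa M}(1-\chi)he^{G(\cdot,q)/2}ds_g+o(\lambda_n).
\end{equation}

Suppose $\rho'>0$. Then $\beta(\{q\})>0$. Indeed, for $\rho\ge0$ we have $\beta(\{p\})\le m=0$, and for $\rho<0$ we have $\beta(\{q\})\ge\sigma(\{q\})$. So $b_n\asymp\lambda_n$ by \eqref{bn} at $q$. Now \eqref{mlow} and \eqref{mq} give $I_n=O(b_n)$, which contradicts \eqref{div}.

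Suppose $\rho'\le0$. Then $\theta\in[-1,0]$, so $q\notin B_{r_2}$ by \eqref{bal} and Step 1. We have $a_n=o(\lambda_n)$, and \eqref{bn} at $q$ gives $\limsup b_n/\lambda_n\le1/(\pi\omega(q))$. Dividing \eqref{mlow} and \eqref{mq} by $\lambda_n$, we find
\[
\pa_y\log\tilde K(q)\le C_2 .
\]
The constant $C_2$ does not depend on $T$. To see this, note that for large $n$ the constant in \eqref{mlow} depends only on $\rho,\rho'$, on the weights in $\supp\chi$, on $\lim H_n$, and on $\lim u_n$ in $\supp\chi\setminus\{p\}$. Both limits equal $G(\cdot,q)$, and $q$ ranges over the compact set $\pa M\setminus B_{r_2}$. On this set, $1/\omega(q)$ and the finite part in \eqref{mq} are bounded independently of $K$.

If $T$ is so large that $\pa_y\log\tilde K>C_2$ on $\pa M\setminus B_{r_2}$, we have a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
For existence we use \cite[Theorem 1.2]{BL}: if $K,h>0$, $M$ is not simply connected, $\rho_n>4\pi$, $\rho_n\notin4\pi\mathbb N$ and $\rho_n+\rho_n'\notin2\pi\mathbb N$, then \eqref{eq} has a solution $u_n$ with parameters $(\rho_n,\rho_n')$.

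Let $\rho>4\pi$, and choose such parameters converging to $(\rho,2\pi-\rho)$. Case (2) of Proposition \ref{P:blow} cannot occur. Case (1) cannot occur if $\rho\notin4\pi\mathbb N$. If $\rho\in4\pi\mathbb N$ and $D$ has no zero, we exclude it by choosing $\rho_n$ with $(\rho_n-\rho)D<0$. So $u_n$ converges to a solution.

For non-existence, Propositions \ref{P:no1} and \ref{P:no2} leave only the disk. Here we use the Kazdan--Warner identity of \cite[Section 2.3]{JLMR}: if $-\Delta v=2\hat Ke^v$ in the unit disk $\mathbb D$ and $\pa_rv+2=2\hat he^{v/2}$ on $\pa\mathbb D$, then
\[
\int_{\mathbb D}e^v\,\nabla\hat K\cdot(1-x^2+y^2,-2xy)=4\int_{\pa\mathbb D}y\,e^{v/2}\pa_\tau\hat h,\qquad\tau=(-y,x).
\]
Write $(M,g)=(\overline{\mathbb D},e^\varphi|dz|^2)$, and solve $\Delta\psi=4\pi e^\varphi/|M|$ with $\pa_r\psi=2$ on $\pa\mathbb D$. Choose $\tilde K=e^{\rho x-\psi}$ and $\tilde h=e^{\rho'x-\psi/2}$. If $u$ solves \eqref{eq}, then $v=u-\psi$ solves the problem above with $\hat K=a\rho e^{\rho x}$ and $\hat h=b\rho'e^{\rho'x}$, for some $a,b>0$. The identity becomes
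\[
a\rho^2\int_{\mathbb D}(1-x^2+y^2)e^{\rho x+v}+4b\rho'^2\int_{\pa\mathbb D}y^2e^{\rho'x+v/2}=0 .
\]
This is impossible, since $\rho$ and $\rho'$ are not both zero.
\end{proof}

\section{Appendix}

The first lemma is a Korn-type inequality in the spirit of Reshetnyak \cite{Re}.

\begin{lem}\label{L:korn}
Let $\Omega=\{|z|<r,\ y>-t\}$ with $t\in[0,\infty]$, and let $w\in C^\infty(\overline\Omega)$ be real. There is $T$ in the span of $1,x,y,|z|^2$ such that
\[
\|w-T\|_{L^\infty(\Omega)}\le Cr^{1/2}\|w_{zz}\|_{L^{4/3}(\Omega)},
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
By scaling we may take $r=1$. Then $\Omega$ is convex and contains a disk of radius $\frac12$. By Bogovski\u\i's lemma \cite[Lemma III.3.1]{Ga}, every $f\in L^4(\Omega)$ with mean zero is the divergence of a field in $W_0^{1,4}(\Omega)$ of norm at most $C\|f\|_{L^4}$, with $C$ uniform over such domains.

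The function $\Delta w$ is real, and $\pa_z\Delta w=4\pa_{\bar z}w_{zz}$. By duality we get $\|\Delta w-4a\|_{L^{4/3}}\le C\|w_{zz}\|_{L^{4/3}}$, where $4a$ is the mean of $\Delta w$. So the full Hessian of $w-a|z|^2$ obeys the same bound. The Poincar\'e inequality and the embedding $W^{2,4/3}\subset L^\infty$ finish the proof.
\end{proof}

The kernel in the second lemma is also described in \cite[Section 2.1]{JLMR}.

\begin{lem}\label{L:Q}
Let $\theta>-1$ and $P=P_{0,1,\theta}$. Let $\mu$ and $\mu'$ be the probability measures proportional to $P^{-2}dx\,dy$ on $\R^2_+$ and to $P^{-1}dx$ on $\R$. For $\phi$ of finite energy,
\[
\mathcal Q(\phi)=\int_{\R^2_+}|\nabla\phi|^2-4\pi(1-\theta)\Var_\mu\phi-2\pi\theta\Var_{\mu'}\phi\ge0 .
\]
Equality holds exactly on the span of $1$, $x/P$ and $(1+\theta y)/P$. The last two functions are orthogonal for the Dirichlet product and have the same energy.
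\end{lem}

\begin{proof}
Let $re^{i\vartheta}=(z-i)/(z+i)$ and $t=(1-\theta)/(1+\theta)>-1$. On the unit disk, $\mu'=d\vartheta/2\pi$ and $4\pi(1-\theta)\mu$ has density $8t(1+tr^2)^{-2}$. Put $f=r/(1+tr^2)$. Then
\[
fe^{i\vartheta}=\frac{|z|^2-1-2ix}{(1+t)P},\qquad\frac{1+\theta y}P=\frac12-\frac{|z|^2-1}{2P},
\]
which proves the last assertion.

The form $\mathcal Q$ splits into Fourier modes. We have $-\Delta(fe^{i\vartheta})=8t(1+tr^2)^{-2}fe^{i\vartheta}$ and $f'(1)=\theta f(1)$. So for $k\ge1$,
\[
\mathcal Q(fv\cos k\vartheta)=\mathcal Q(fv\sin k\vartheta)=\pi\int_0^1f^2\Big(v'(r)^2+\frac{k^2-1}{r^2}v(r)^2\Big)r\,dr .
\]
For $v\not\equiv0$, this vanishes only if $k=1$ and $v$ is constant.

For radial $\phi$ we have $\Var_{\mu'}\phi=0$. We use the variable $m=(1+t)r^2/(1+tr^2)$, in which $\mu$ is the uniform measure on $[0,1]$. The first nonzero eigenvalue of $-\pa_m(m(1-m)\pa_m)$ is $2$. Hence
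\[
\int|\nabla\phi|^2=4\pi\int_0^1m\Big(1-\frac{1-\theta}2m\Big)\phi_m^2\,dm\ge4\pi\int_0^1m(1-m)\phi_m^2\,dm\ge8\pi\Var_\mu\phi .
\]
Since $4\pi(1-\theta)<8\pi$, $\mathcal Q$ is positive on nonconstant radial functions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHWZ} M. Ahmedou, Z. Hu, H. Wang and L. Zhang, \emph{Morse theory and topological degree for resonant mean field equations on Riemann surfaces with boundary}, arXiv:2610.41760 (2026).

\bibitem{BCHW} L. Battaglia, F. Caristo, Y. Hu and B. Wang, \emph{Multi-bubble solutions for a double mean field equation with boundary concentration}, arXiv:2612.12132 (2026).

\bibitem{BL} L. Battaglia and R. L\'opez-Soriano, \emph{A double mean field equation related to a curvature prescription problem}, J. Differential Equations 269, 2705--2740 (2020).

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16, 1223--1253 (1991).

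\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{The scalar curvature equation on 2- and 3-spheres}, Calc. Var. Partial Differential Equations 1, 205--229 (1993).

\bibitem{CL} C.-C. Chen and C.-S. Lin, \emph{Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces}, Comm. Pure Appl. Math. 55, 728--771 (2002).

\bibitem{CR} S. Cruz-Bl\'azquez and D. Ruiz, \emph{Prescribing Gaussian and geodesic curvatures on the disk}, Adv. Nonlinear Stud. 18, 453--468 (2018).

\bibitem{DJLW} W. Ding, J. Jost, J. Li and G. Wang, \emph{The differential equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface}, Asian J. Math. 1, 230--248 (1997).

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer (2011).

\bibitem{GM} J. A. G\'alvez and P. Mira, \emph{The Liouville equation in a half-plane}, J. Differential Equations 246, 4173--4187 (2009).

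\bibitem{HW} F. Hang and X. Wang, \emph{A new approach to some nonlinear geometric equations in dimension two}, Calc. Var. Partial Differential Equations 26, 119--135 (2006).

\bibitem{JLMR} A. Jevnikar, R. L\'opez-Soriano, M. Medina and D. Ruiz, \emph{Blow-up analysis of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, Anal. PDE 15, 1897--1931 (2022); arXiv:2004.14680.

\bibitem{KW} J. Kazdan and F. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99, 14--47 (1974).

\bibitem{LLLZ} J. Li, L. Liu, Y. Liu and M. Zhu, \emph{On the existence problem for a double mean field equation and its application to prescribed curvature problems}, arXiv:2610.17571 (2026).

\bibitem{Li} Y. Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200, 421--444 (1999).

\bibitem{Re} Yu. G. Reshetnyak, \emph{Estimates for certain differential operators with finite-dimensional kernel}, Siberian Math. J. 11, 315--326 (1970).

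\bibitem{Ru} D. Ruiz, \emph{Conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, Math. Ann. 390, 1049--1075 (2024).

\bibitem{SS} T. Senba and T. Suzuki, \emph{Chemotactic collapse in a parabolic-elliptic system of mathematical biology}, Adv. Differential Equations 6, 21--50 (2001).

\bibitem{SZ} L. Sun and J. Zhu, \emph{Existence of Kazdan--Warner equation with sign-changing prescribed function}, Calc. Var. Partial Differential Equations 63, Paper No. 52 (2024).

\end{thebibliography}
\end{document}
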